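\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\RR{\mathbb{R}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cK{\mathcal{K}}
\newcommand\cO{\mathcal{O}}
\newcommand\cU{\mathcal{U}}
\newcommand\cG{\mathcal{G}}
\newcommand\HS{\mathrm{HS}}
\newcommand\WF{\mathrm{WF}_h}
\newcommand\tp{\tilde p}
\newcommand\bO{\overline\Omega}
\newcommand\bc{\mathbf{c}}
\newcommand\ee{\mathsf{e}}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\supp{supp}

\begin{document}

\title[High energy resolvent with arbitrary trapping]{Resolvent Construction at High Energy on Asymptotically Hyperbolic Manifolds with Arbitrary Trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

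\begin{abstract}
Chen and Hassell described the high energy resolvent of a non-trapping asymptotically hyperbolic manifold as a $0$-pseudodifferential operator plus a Lagrangian distribution. We remove the non-trapping hypothesis. In dimension $n+1$, and at every large frequency $1/h$, their description holds up to the boundary modulo a kernel that is relatively small in $L^2$ and an operator of rank at most $(\nu+\varepsilon)h^{-n}$. Here $\nu$ is the normalized volume of the space of closed geodesics, and the constant is optimal. If the closed geodesics have measure zero, then geometric optics gives the resolvent near infinity to leading order at all high energies. In every dimension we construct a smooth metric for which this conclusion is false.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected manifold with boundary, of dimension $n+1\geq2$. A metric $g$ on its interior $X^\circ$ is \emph{asymptotically hyperbolic} if near $\partial X$ it has the form
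\[
g=\frac{dx^2+g_0(x,y,dy)}{x^2},
\]
where $x$ is a boundary defining function and $g_0$ is a family of metrics on $\partial X$, smooth up to $x=0$. With $\Delta$ the nonnegative Laplacian, put
\[
H=\Delta-\frac{n^2}4,\qquad P=h^2H-1,\qquad R=R_h=(P-i0)^{-1},\qquad \varrho=x^{n/2-i/h}.
\]
For fixed $h$, Mazzeo and Melrose \cite{MM} determined the kernel of the outgoing resolvent $R$. Off the diagonal of $X^2$ it is $\varrho\varrho'$ times a smooth function, where a prime marks the right variable.

Melrose, S\'a Barreto and Vasy \cite{MSV} described the kernel as $h\to0$ for metrics close to the hyperbolic one. Chen and Hassell \cite{CH}, and independently Y.~Wang \cite{YW}, did so for all \emph{non-trapping} metrics, those for which every geodesic tends to $\partial X$ in both directions. S\'a Barreto and Wang \cite{SW} then allowed variable curvature at infinity. In these works $R$ is a pseudodifferential operator plus a Lagrangian distribution on the forward bicharacteristic relation. Off the diagonal, its $L^2$ norm is of order $h^{-1-n/2}$.

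Results on the structure of $R$ in the presence of trapping have needed further hypotheses. For Euclidean ends, Alexandrova \cite{Al} showed that $R$ is a Fourier integral operator near a non-trapped ray if the cutoff resolvent is polynomially bounded; see also Michel \cite{Mi}, and Datchev and Vasy \cite{DV}. Lafontaine, Spence and Wunsch \cite{LSW} proved such a bound for most frequencies. Ingremeau \cite{In} expanded distorted plane waves into Lagrangian states for hyperbolic trapping under a pressure condition. Dyatlov and Guillarmou \cite{DyG} found microlocal limits of plane waves, averaged in energy, when the trapped set has measure zero.

Our main theorem assumes nothing about the geodesic flow and omits no energies. Let $\sigma$ be Liouville measure on $S^*X^\circ$. Let $\tau(\rho)$ be the least period of the geodesic through $\rho$, with $\tau=\infty$ if it is not closed, and set
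\[
\nu=\frac1{(2\pi)^n}\int_{S^*X^\circ}\frac{d\sigma}{\tau}<\infty .
\]
Thus $\nu=0$ exactly when the closed geodesics have measure zero, which allows the trapped set to have positive measure. Here is a short form of the result. The complete statement is Theorem~\ref{thm:full}.

\begin{theorem}\label{thm:main}
Let $(X,g)$ be any asymptotically hyperbolic manifold and let $\varepsilon>0$. For all sufficiently small $h$, the resolvent $R_h$ is the sum of
\begin{itemize}
\item a semiclassical $0$-pseudodifferential operator and a Lagrangian distribution, of the same orders and boundary behaviour as in \cite{CH};
\item a kernel $\varrho\varrho'S$, where $S\in C^\infty(X^2)$ is microlocalized as close as we wish to the trapped tails and $\|S\|_{L^2(X^2)}\leq\varepsilon h^{-1-n/2}$;
\item an operator of rank at most $(\nu+\varepsilon)h^{-n}$.
\end{itemize}
The rank bound becomes false if $\nu$ is replaced by $c\nu$ with any constant $c<1$.
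\end{theorem}

\begin{remark}
The $L^2$ bound is over all of $X^2$, so the theorem describes $R$ on the trapped set as well as on escaping rays. On the flowout the Lagrangian term has of the order of $h^{-n}$ singular values of size $1/h$, so $h^{-n}$ is the natural unit for the rank. Optimality is shown by examples; we do not claim that the bound is attained on each manifold with $\nu>0$.
\end{remark}

The finite rank term can be exponentially large near the trapped set. One would hope that it is invisible from infinity, so that the resolvent there is always given by geometric optics. To make this precise, take $\psi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and let
\begin{equation}\label{RT}
R_T=\frac ih\int_0^\infty\psi(t/T)\,e^{it/h}\cos(t\sqrt H)\,dt .
\end{equation}
This is the usual geometric optics approximation, built from the geodesics of length at most $2T$. The next two theorems decide the question.

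\begin{theorem}\label{thm:ext}
On any asymptotically hyperbolic manifold there is $x_*>0$ such that, for $\chi\in C_c^\infty(\{0<x<x_*\})$,
\[
\limsup_{T\to\infty}\ \limsup_{h\to0}\ h^{1+n/2}\|\chi(R-R_T)\chi\|_{\HS}\leq C_\chi\sqrt\nu .
\]
In particular the limit is zero if the closed geodesics have measure zero.
\end{theorem}

\begin{theorem}\label{thm:counter}
For each $n\geq1$ there is a smooth asymptotically hyperbolic metric on $S^1\times\RR^n$ with the following property. Every neighbourhood of infinity contains the support of some $\chi\in C_c^\infty$ for which there are $c,T_0>0$ with
\[
\limsup_{h\to0}\ h^{1+n/2}\|\chi(R-R_T)\chi\|_{\HS}\geq c\qquad\text{for all }T\geq T_0 .
\]
\end{theorem}

The theorem of \cite{CH} is an input to our proof, applied to local models. The conjugated operator and the transport through the boundary also come from that paper. Finite rank absorbing terms near the trapped set are familiar from resonance counting \cite{SZ}, and the role of closed geodesics in spectral clustering goes back to Duistermaat and Guillemin \cite{DG} and Safarov \cite{SV}. Theorem~\ref{thm:ext} uses the exterior estimate of Cardoso and Vodev \cite{CV}. The mechanism in Theorem~\ref{thm:counter} is Fano's resonance \cite{Fa}, made to occur simultaneously in a positive proportion of the channels.

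Section~\ref{sec:op} introduces the function spaces, and Section~\ref{sec:geo} treats the geometry of the flow. The resolvent is constructed in Section~\ref{sec:par}. Theorems~\ref{thm:ext} and~\ref{thm:counter}, and the optimality in Theorem~\ref{thm:main}, are proved in Section~\ref{sec:ext}. The appendix contains the trace estimates.

\section{The conjugated Laplacian}\label{sec:op}

\subsection{Notation}
Kernels, transposes $B^t$ and unmarked norms refer to the Riemannian density $dg$. The density $d\mu=x^{n+1}dg$ is smooth and positive on $X$. We use it to define $L^2(X^2)$, so that
\[
\|S\|_{L^2(X^2)}=\|x^{1/2}(\varrho\varrho'S)x^{1/2}\|_{\HS}.
\]
Let $\Psi^c$ be the compactly supported, compactly microlocalized semiclassical pseudodifferential operators of order zero \cite{Zw}.

A family of functions is \emph{tempered} if each $C^k$ norm is polynomially bounded in $1/h$. A tempered, compactly supported family $f$ is \emph{microlocalized} in a compact set $Z$ if $(1-B)f=O(h^\infty)$ in $C^\infty$ whenever $B\in\Psi^c$ is microlocally the identity near $Z$. Embed $X$ in a closed manifold $\hat X$ of the same dimension. A family on $X$ or $X^2$ is microlocalized in a set if it is the restriction of a compactly microlocalized family on $\hat X$ or $\hat X^2$ whose microsupport over $X$ or $X^2$ lies in that set.

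\subsection{Outgoing functions}
Let $\cD=\varrho C^\infty(X)$ and $\cF=x\varrho C^\infty(X)$, with norms
\[
\|u\|_k=\|\varrho^{-1}u\|_{C^k(X)},\qquad |f|_k=\|(x\varrho)^{-1}f\|_{C^k(X)} .
\]
A family of operators $B:\cF\to\cD$ is \emph{tempered} if for each $k$ there are $k',N$ with $\|Bf\|_k\leq Ch^{-N}|f|_{k'}$. Near $\partial X$, the operator $Q=(x\varrho)^{-1}P\varrho$ is
\begin{equation}\label{Q}
Q=hD_x\,x\,hD_x-2hD_x+xh^2\Delta_{g_0}-h^2\big(\partial_x\log\sqrt{\det g_0}\big)\Big(x\partial_x+\frac n2-\frac ih\Big).
\end{equation}
It has smooth coefficients and real principal symbol $\tp$, and we extend it to $\hat X$ with these properties. By \eqref{Q},
\begin{equation}\label{indicial}
Q\big(x^{j+1}a(y)\big)=(j+1)h\big(2i-(j+1)h\big)x^ja(y)+O(x^{j+1}).
\end{equation}
The map $P:\cD\to\cF$ is an isomorphism with inverse $R$. This follows from \eqref{indicial} and \cite{MM,Ma,GZ}. Writing $u_\partial=(\varrho^{-1}u)|_{\partial X}$, integration by parts gives, for $u,w\in\cD$,
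\begin{equation}\label{green}
\int(Pu)w\,dg=\int u\,Pw\,dg,\qquad
\langle Pu,w\rangle-\langle u,Pw\rangle=-2ih\langle u_\partial,w_\partial\rangle_{L^2(\partial X)} .
\end{equation}

\subsection{Truncated wave operators}
For $\beta\in C_c^\infty(0,\infty)$ let
\[
\Phi[\beta]=2\int\beta(t)e^{it/h}\cos(t\sqrt H)\,dt .
\]
By finite propagation speed, $\Phi[\beta]$ and $R_T$ preserve compactness of supports. Locally, $\Phi[\beta]$ is a Fourier integral operator microlocalized on unit covectors, which it moves forward along geodesics by the lengths in $\supp\beta$. With $\psi_T(t)=\psi(t/T)$ for $t>0$, integration by parts in $t$ gives
\begin{equation}\label{PRT}
PR_T=1-\Phi_T,\qquad \Phi_T=\Phi\big[-\psi_T'+\tfrac{ih}2\psi_T''\big],\qquad P\Phi[\beta]=\Phi[-2ih\beta'-h^2\beta''].
\end{equation}

\subsection{Outline of proof}
We first build a Lagrangian parametrix whose error lies near the trapped set. We then find an operator $R^\flat$ that differs from $R$ by rank $(\nu+\varepsilon)h^{-n}$ and obeys a non-trapping bound. Finally we propagate the error for a long time $T$. This confines it to an energy window of width $h/T$, where $R^\flat$ has small Hilbert--Schmidt norm.

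\section{Geometry of the forward bicharacteristic relation}\label{sec:geo}

\subsection{The shifted flow}
Let $\Sigma=\{\tp=0\}\subset T^*X$. The symplectic map $\iota:\zeta\mapsto\zeta+dx/x$ takes $S^*X^\circ$ onto the interior of $\Sigma$, and takes geodesics to flow lines of $H_{\tp}$. Near the boundary $\tp=x\xi^2-2\xi+x|\eta|^2_{g_0}$. Put $\lambda=x\xi-1$. On $\Sigma$ we have $\lambda^2+x^2|\eta|^2=1$ and
\begin{equation}\label{flow}
\dot x=2\lambda,\qquad \dot\lambda=-(2+O(x))\,x|\eta|^2,\qquad \Big|\frac d{dt}|\eta|^2\Big|\leq C|\dot x|\,|\eta|^2 .
\end{equation}
Fix $x_0$ so small that $\lambda$ is nonincreasing in $\{x\leq x_0\}$. A flow line with $\lambda\leq0$ in this collar has $x$ decreasing from then on, and crosses $\partial X$ in finite time with $\dot x=-2$. We call such points \emph{outgoing}, and we stop flow lines at $\partial X$ unless stated otherwise.

Hence the trapped set $\cK\subset S^*X^\circ$, the union of the bounded geodesics, is compact and lies over $\{x>x_0\}$. The forward and backward trapped sets are closed, and a forward trapped geodesic converges to $\cK$. Below, $\Omega$ denotes a relatively compact open neighbourhood of $\cK$ in $T^*\{x>x_0\}$, invariant under $\zeta\mapsto-\zeta$.

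Let $\Gamma\subset\Sigma$ be the set of points whose backward flow line is bounded. For compact $Z\subset T^*X^\circ$, let $Z_t$ be the closure of the set of points reached from $\iota Z\cap\Sigma$ in time at least $t$, and put $Z^+=\iota Z\cup Z_0$.

\begin{lemma}\label{lem:flow}
The sets $Z^+$ and $\Gamma$ are compact. If $U$ is a neighbourhood of $\Gamma$, then $Z_t\subset U$ for large $t$, and $\bO^+\subset U$ for small $\Omega$.
\end{lemma}

\begin{proof}
During a passage through the collar, $x$ first increases and then decreases. So $|\eta|$ changes by a bounded factor, by \eqref{flow}. While $\lambda\geq0$ we have $0\leq\xi\leq2/x$ with $x$ increasing, and afterwards $0\leq\xi\leq x|\eta|^2$. Thus $Z_0$ is compact.

The backward flow line of a point of $\bigcap_tZ_t$ stays in $Z_0$, so $\bigcap_tZ_t\subset\Gamma$. Equality holds when $Z=S^*\{x\geq x_0\}$, because a backward flow line that stays in the collar has $\xi\to\infty$. This proves the compactness of $\Gamma$ and the claim about $Z_t$. The last claim follows from this, from $\iota\cK\subset\Gamma$, and from continuity of the flow for bounded times.
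\end{proof}

\subsection{The Lagrangian}
Consider a geodesic segment of positive length, whose ends may be at infinity. Let $q\in\Sigma$ be its shifted final covector and $q'$ that of the reversed segment. These pairs $(q,q')$ form the shifted forward bicharacteristic relation $\Lambda$. Locally it is parametrized by
\[
\big(\exp(tH_{\tp})\iota\rho,\ \exp(t'H_{\tp})\iota(-\rho)\big),\qquad t,t'>0,
\]
with $\rho$ in a hypersurface of $S^*X^\circ$ transverse to the flow. So $\Lambda$ is an immersed Lagrangian which continues into $T^*\hat X^2$.

Let $I^k$ consist of the restrictions to $X^2$ of finite sums of compactly microlocalized Lagrangian distributions of order $k$ on such pieces, plus $O(h^\infty)$. Phases are normalized to equal $\text{length}+\log xx'$ on $\Lambda$. Orders are as in \cite{CH}, so the size away from caustics is $h^{-k-(n+1)/2}$. Since $x$ and $x'$ can be kept as parameters in the phase at the boundary, $I^k$ does not depend on the extension of $Q$.

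An element of $I^k$ is $h^{-k-1/2}$ times an integral, over a bounded time interval, of order zero Fourier integral operators associated to canonical graphs. Its norm on $L^2(\mu)$ is therefore $O(h^{-k-1/2})$.

\subsection{Non-trapping models}
We quote the main theorem of \cite[Section 4.7]{CH}. It is stated on the blowup $X_0^2$ of $X^2$ at the boundary of the diagonal, whose left, right and front faces have defining functions $\rho_L,\rho_R,\rho_F$.

\begin{theorem}[Chen--Hassell]\label{thm:CH}
If $g$ is non-trapping then, for small $h$,
\[
R\in{}^0\Psi_h^{-2,0}+(\rho_L\rho_R)^{n/2}I^{1/2}(N^*\mathrm{diag}_0,\Lambda_+^{nd})+\varrho\varrho'I^{1/2}.
\]
The middle term is an intersecting Lagrangian distribution for the conormal bundle of the diagonal and the part $\Lambda_+^{nd}$ of the flowout near the diagonal and the front face. Off the diagonal it is $(\rho_L\rho_R)^{n/2-i/h}$ times a Lagrangian distribution smooth up to the boundary of $X_0^2$.
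\end{theorem}

In particular $(\varrho\varrho')^{-1}R\in I^{1/2}$ locally off the diagonal of $X^2$. It also follows that $R:\cF\to\cD$ is tempered. Indeed, by \eqref{indicial} we need only apply $R$ to $f\in x^J\cF$, with $J$ as large as we like. The part of $R$ within unit distance of the diagonal is a $0$-pseudodifferential operator with polynomially bounded seminorms, so it preserves the order of vanishing. The rest is $\varrho\varrho'$ times a function whose left derivatives of order $k$ are $O(h^{-N}x'^{-n-k})$, because $\rho_L\rho_R\asymp xx'/\rho_F^2$ and $\rho_F\geq cx'$. The factor $x'^J$ absorbs this loss.

\begin{lemma}\label{lem:model}
Every point of $X$ has a neighbourhood isometric to a geodesically convex open subset of a non-trapping asymptotically hyperbolic manifold.
\end{lemma}

\begin{proof}
At an interior point, use normal coordinates and a cutoff to insert a small ball of $g$ into $\mathbb H^{n+1}$. The change of metric is small in $C^1$, so the hyperbolic cosine of the old distance to the centre stays strictly convex. The new metric is thus non-trapping, and small balls are convex.

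At a boundary point, take coordinates with $g_0(0,0)=dy^2$ and dilate $(x,y)$ by a large factor. Keep $g_0$ on the unit half-ball, and interpolate to $dy^2$ outside the half-ball of radius $2$. The result is a $C^\infty$-small perturbation of the half-space model. It has negative curvature, so it is non-trapping. For the hyperbolic metric, $f=(x^2+|y|^2-\frac14)/x$ satisfies $\mathrm{Hess}f=fg$ and $|df|^2=f^2+1$. So the perturbed Hessian is positive where $f\geq\frac12$. The neighbourhood $\{x^2+|y|^2-\frac14<x/2\}$ is therefore convex, and it lies in the unit half-ball.
\end{proof}

Cover $X$ by finitely many such sets $O_j$, and let $R_j$ be the model resolvents. Take a subordinate partition of unity $\theta_j\in C^\infty(X)$, and $\tilde\theta_j$ supported in $O_j$ and equal to $1$ near $\supp\theta_j$. Put
\begin{equation}\label{G0}
G_0=\sum_j\tilde\theta_jR_j\theta_j .
\end{equation}
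By convexity, the geodesics that occur in $G_0$ are geodesics of $X$. So $G_0$ has the form in Theorem~\ref{thm:CH}. Moreover
\begin{equation}\label{e0}
PG_0=1+x\varrho\varrho'e_0,\qquad e_0=\sum_j[Q,\tilde\theta_j](\varrho\varrho')^{-1}R_j\theta_j\in I^{-1/2}.
\end{equation}

\section{Parametrix and resolvent at high energy}\label{sec:par}

\subsection{Solving away errors on $\Lambda$}
We write $E_\infty$ for any kernel in $x\varrho\varrho'h^\infty C^\infty(X^2)$.

\begin{proposition}\label{prop:G}
For each $\Omega$ there is $G\in G_0+\varrho\varrho'I^{1/2}$ with $PG=1+E+E_\infty$. Here $E=x\varrho\varrho'e$, where $e\in I^{-1/2}$ has left support in $\{x>x_0\}$ and is microlocalized in $\iota\Omega\times\bO^+$. Furthermore:
\begin{enumerate}
\item $G,G^t:\cF\to\cD$ are tempered.
\item If $f$ is microlocalized in $Z\subset T^*X^\circ$, then $\varrho^{-1}Gf$ and $\varrho^{-1}G^tf$ are microlocalized in $Z^+$. If $Z^+\cap\iota\bO=\emptyset$, then $Ef=O(h^\infty)$.
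\item $\|Ex^{1/2}\|\leq C$, and $\|x^{1/2}GB\|+\|x^{1/2}G^tB\|\leq C/h$ for $B\in\Psi^c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every forward flow line in $\Sigma$ crosses $\partial X$ or enters $\iota\Omega$. Split $e_0$ into finitely many pieces, each so small that the left flow in $T^*\hat X$ carries it in a single time into $\{x<0\}$ or into $\iota\Omega$. Divide that time into short steps, each sweeping out an embedded piece of $\Lambda$.

On such a piece $Q$ maps $I^k$ to $I^{k-1}$, and acts on symbols by $-i\mathcal L_{H_{\tp}}$ plus a multiplication operator \cite[Appendix A]{CH}. Solve the transport equations forward to all orders, sum asymptotically, and cut off at the end of the step. This gives a correction in $I^{1/2}$ and moves the error one step along the flow. Errors that end over $\{x<0\}$ are $O(h^\infty)$ on $X^2$, and the others form $e$. If $(q,q')\in\Lambda$ and $q=\iota\rho$, then $q'$ is on the forward flow line of $\iota(-\rho)$. This locates the right microsupport of $e$.

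Statement (1) holds for each $R_j$, and for kernels in $\varrho\varrho'I^{1/2}$. Statement (2) is the wavefront set calculus; note that $\Lambda$ is symmetric. Statement (3) is the operator bound of Section~3.2. It applies also to the intersecting Lagrangian term, for which the time integral is over a half-line.
\end{proof}

Transposing by means of \eqref{green} gives
\begin{equation}\label{left}
u=G^tPu-E^tu-E_\infty^tu,\qquad u\in\cD .
\end{equation}

\subsection{Long geodesics}
Fix one parametrix $G$ from Proposition~\ref{prop:G}, with error $E$. Fix also $\chi_1$, equal to $1$ on $\{x\geq x_0\}$ and supported in $\{x\geq x_0/2\}$. By \eqref{PRT},
\[
P(G-R_TE)=1+\Phi_TE+E_\infty .
\]
Microlocally $2\cos(t\sqrt H)=e^{-it\sqrt H}+e^{it\sqrt H}$. Since $\Lambda$ lies in the energy surface and is invariant under the left flow, $e^{it/h}e^{-it\sqrt H}E$ is a smooth family in $x\varrho\varrho'I^{-1/2}$. The other half is $e^{2it/h}$ times a smooth family, and contributes only at the endpoint $t=0$. Hence $R_TE\in\varrho\varrho'I^{1/2}$ and $\Phi_TE\in x\varrho\varrho'I^{-1/2}$.

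The left microsupport of $(1-\chi_1)\Phi_TE$ is outgoing. We transport this error through the boundary as above, and obtain $L_T\in I^{1/2}$ with
\begin{equation}\label{GT}
P(G_0+\varrho\varrho'L_T)=1+E_T+E_\infty,\qquad E_T=\chi_1\Phi_TE .
\end{equation}
Each segment in the microsupport of $E_T$ ends with a stretch of length at least $T$ in $\{x\geq x_0/2\}$. So, with $Z=S^*\{x\geq x_0/2\}$ and some $c>0$,
\begin{equation}\label{ET}
(x\varrho\varrho')^{-1}E_T\text{ is microlocalized in }Z_{cT}\times Z_{cT}.
\end{equation}

\subsection{A finite rank absorbing term}
Given $\Omega$, choose a real symmetric $A\in\Psi^c$ supported in $\{x>x_0\}$, with principal symbol in $[0,1]$ and $\WF(A)\subset\Omega$, which is microlocally the identity near $\cK$. Let $0<\kappa<1$ and
\[
\Pi=\Pi_\delta=1_{[-\delta h,\delta h]}(P).
\]
Call a family of finite rank orthogonal projections $W$ \emph{admissible} if its kernel is real, is supported in a fixed compact set, is microlocalized in $\bO\times\bO$, and
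\begin{equation}\label{adm}
\|\Pi A(1-W)\|\leq\kappa .
\end{equation}

\begin{proposition}\label{prop:W}
Let $W$ be admissible, with $h^M\leq\delta\leq1$ for some $M$. Then $P-ihW:\cD\to\cF$ has an inverse $R_W=R_W^t$, and for small $h$:
\begin{enumerate}
\item $R_W$ is tempered.
\item If $f$ is microlocalized in $Z\subset T^*X^\circ$, then $\varrho^{-1}R_Wf$ is microlocalized in $Z^+\cup\bO^+$. If $Z^+\cap\iota\bO=\emptyset$, it is microlocalized in $Z^+$.
\item If $\delta$ is fixed, then $\|x^{1/2}R_WB\|\leq C/h$ for $B\in\Psi^c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u\in\cD$ and $(P-ihW)u=f$. By \eqref{green},
\begin{equation}\label{flux}
\|Wu\|^2+\|u_\partial\|^2\leq h^{-1}\|x^{-1/2}f\|\,\|x^{1/2}u\| .
\end{equation}
If $f=0$ this gives $Pu=0$, so $u=0$. An injective finite rank perturbation of an isomorphism is invertible, and the inverse is symmetric by \eqref{green}. Put
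\[
\mathcal N=h^{-1}\|x^{-1/2}f\|+\|Wu\|+\|u_\partial\| .
\]

We first claim that
\begin{equation}\label{off}
\|Bu\|\leq C\mathcal N+O(h^\infty)\|u\|_0\qquad\text{if }B\in\Psi^c,\ \WF(B)\cap\cK=\emptyset .
\end{equation}
By a partition of unity we may assume that $\WF(B)$ misses either the forward or the backward trapped set. In the first case, use Proposition~\ref{prop:G} with a neighbourhood of $\cK$ that misses the forward flowout of $\WF(B)$. For $\phi\in L^2$, the function $w=GB^*\phi$ then satisfies
\[
|Pw-B^*\phi|_0=O(h^\infty)\|\phi\|,\qquad\|x^{1/2}w\|\leq C\|\phi\|/h .
\]
By \eqref{green} applied to $w$ and $w$, also $\|w_\partial\|\leq C\|\phi\|/h$. The second identity in \eqref{green}, applied to $u$ and $w$, now bounds $\langle Bu,\phi\rangle$ as claimed. In the second case take $w=GB^t\phi$ and use the first identity.

Next we bound $Au$. Since $PAu=Af+ihAWu+[P,A]u$, the spectral theorem and \eqref{off} give
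\[
\|(1-\Pi)Au\|\leq C\delta^{-1}\mathcal N+O(h^\infty)\|u\|_0 .
\]
On the other hand,
\[
\Pi Au=\Pi A(1-W)Au+\Pi AWu-\Pi AW(1-A)u+\Pi A(1-A)u .
\]
The first term is at most $\kappa\|Au\|$. The last two are controlled by \eqref{off}, since $1-A$ vanishes microlocally near $\cK$. As $\kappa<1$, we obtain
\begin{equation}\label{Au}
\|Au\|\leq C\delta^{-1}\mathcal N+O(h^\infty)\|u\|_0 .
\end{equation}

Now take $G$ from Proposition~\ref{prop:G} for a neighbourhood of $\cK$ on which $A$ is microlocally the identity. Then \eqref{left} becomes
\begin{equation}\label{rep}
u=G^t(f+ihWu)-E^tAu+O(h^\infty)\|u\|_0
\end{equation}
in every norm $\|\cdot\|_k$. Together with \eqref{Au} and \eqref{flux}, this gives
\[
\|u\|_0\leq Ch^{-N}\big(|f|_{k'}+|f|_0^{1/2}\|u\|_0^{1/2}\big).
\]
So $\|u\|_0$ is polynomially bounded in terms of $|f|_{k'}$. Then so is every $\|u\|_k$, by \eqref{rep}, which proves (1).

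The first part of (2) is read off from \eqref{rep}. In the second part, $(P-ihW)Gf=f+O(h^\infty)$, so $R_Wf=Gf+O(h^\infty)$ by (1).

For (3), let $f=B\phi$. Then \eqref{rep}, \eqref{Au} and Proposition~\ref{prop:G}(3) give $\|x^{1/2}u\|\leq C\mathcal N+O(h^\infty)\|\phi\|$. By \eqref{flux}, the terms $\|Wu\|$ and $\|u_\partial\|$ in $\mathcal N$ can be absorbed.
\end{proof}

\subsection{Removing a finite rank part of the resolvent}

\begin{proposition}\label{prop:flat}
Given $\varepsilon>0$ and $\Omega$, there is a tempered operator $R^\flat$ that satisfies Proposition~\ref{prop:W}(2) and has $\rank(R-R^\flat)\leq(\nu+\varepsilon)h^{-n}$ for small $h$. If $\chi_2\in C_c^\infty(X^\circ)$ equals $1$ on $\{x\geq x_0\}$, then
\begin{equation}\label{key}
\|x^{1/2}R^\flat\chi_2\Phi_T\|_{\HS}\leq Ch^{-1-n/2}T^{-1/2}
\end{equation}
for $T\geq1$ and $h<h_0(T)$, with $C$ independent of $T$.
\end{proposition}

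\begin{proof}
Let $W=1_{(\kappa^2,\infty)}(A\Pi A)$. This is admissible, since $W$ is $A$ times a bounded operator. Its rank is at most $\kappa^{-2}\|\Pi A\|_{\HS}^2$. By Lemma~\ref{lem:trace}(1), we can fix $\delta$ small and $\kappa$ close to $1$ so that this is at most $(\nu+\varepsilon)h^{-n}$. Put $R^\flat=R_W(1-W)$. From $R-R_W=-ihRWR_W$ we get
\[
R-R^\flat=RW(1-ihR^\flat),
\]
which gives the rank bound. Temperedness and property (2) are inherited from $R_W$.

The left microsupport of $(1-W)\chi_2\Phi_T$ lies in a compact set independent of $T$. By Proposition~\ref{prop:W}(3) it is enough to show that
\[
\|(1-W)\chi_2\Phi_T\|_{\HS}\leq Ch^{-n/2}T^{-1/2}.
\]
Take $A_0\in\Psi^c$, microlocally the identity near $\cK$, with $AA_0=A_0+O(h^\infty)$. Lemma~\ref{lem:trace}(2) gives the bound for $(\chi_2-A_0)\Phi_T$.

For the remaining term, note that $W$ commutes with $A\Pi A$, and that
\[
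(1-A\Pi A)A_0=A(1-\Pi)A_0+O(h^\infty).
\]
Therefore, up to $O(h^\infty)$,
\begin{align*}
(1-\kappa^2)\|(1-W)A_0\Phi_T\|_{\HS}&\leq C\|(1-\Pi)A_0\Phi_T\|_{\HS}\\
&\leq\frac C{\delta h}\big(\|A_0P\Phi_T\|_{\HS}+\|[P,A_0]\Phi_T\|_{\HS}\big).
\end{align*}
Parts (3) and (2) of Lemma~\ref{lem:trace} bound the two terms on the right.
\end{proof}

\subsection{Summary}

\begin{theorem}\label{thm:full}
Let $(X,g)$ be asymptotically hyperbolic. Let $G_0$ be the operator \eqref{G0}, which has the form in Theorem~\ref{thm:CH}, and let $L_T\in I^{1/2}$ be as in \eqref{GT}. Let $\varepsilon>0$ and let $U$ be a neighbourhood of $\Gamma$. If $T$ is sufficiently large then, for all $h<h_0(T)$,
\[
R_h=G_0+\varrho\varrho'(L_T+S)+F,
\]
where
\begin{itemize}
\item $S$ is microlocalized in $U\times U$, and $\|S\|_{L^2(X^2)}\leq\varepsilon h^{-1-n/2}$;
\item $F\in\varrho\varrho'C^\infty(X^2)$, and $\rank F\leq(\nu+\varepsilon)h^{-n}$.
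\end{itemize}
For each $N>0$ there is a set $\mathcal E\subset[1,\infty)$, with $|\mathcal E\cap[\lambda,\infty)|=O(\lambda^{-N})$, such that $(\varrho\varrho')^{-1}F$ is also microlocalized in $U\times U$ for $1/h\notin\mathcal E$.
\end{theorem}

\begin{proof}
Choose $\Omega$ with $\bO^+\subset U$, and take $R^\flat$ from Proposition~\ref{prop:flat}. Applying $R$ to \eqref{GT} gives the decomposition, with
\[
\varrho\varrho'S=-R^\flat(E_T+E_\infty),\qquad F=-(R-R^\flat)(E_T+E_\infty).
\]
The claims about $F$ are immediate. Since $R^\flat$ is tempered, $E_\infty$ contributes $O(h^\infty)$ to $S$. By \eqref{key} and the bound $\|Ex^{1/2}\|\leq C$,
\[
\|S\|_{L^2(X^2)}\leq Ch^{-1-n/2}T^{-1/2}.
\]
For large $T$, Lemma~\ref{lem:flow} puts the set $Z_{cT}$ of \eqref{ET} inside $U$. The operator $R^\flat$ acts in the left variable only, so Proposition~\ref{prop:W}(2) shows that $S$ is microlocalized in $U\times U$.

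For the last statement take $\delta=h^M$ with $M=N+n+1$, and let $\mathcal E=\{1/h:\|\Pi\chi_1\|>\frac12\}$. The projection $\Pi$ involves only values of $\sqrt H$ within $h^M$ of $1/h$. By Fubini's theorem and the local Weyl bound,
\[
\int_\lambda^{2\lambda}\|\Pi\chi_1\|_{\HS}^2\,d(1/h)\leq2\lambda^{-M}\|1_{H\leq9\lambda^2}\chi_1\|^2_{\HS}\leq C\lambda^{-N}.
\]
This bounds the measure of $\mathcal E$. Off $\mathcal E$, the projection $W=0$ is admissible with $\kappa=\frac34$. So Proposition~\ref{prop:W}(1) and (2) apply to $R$ itself, and hence to $F$.
\end{proof}

\begin{remark}
If $g$ is non-trapping we may take $U=\emptyset$ and $A=0$. Then $F=0$ and $S=O(h^\infty)$, which is Theorem~\ref{thm:CH}. If $\chi_1R\chi_1$ is polynomially bounded at all high energies, Stone's formula shows that $\mathcal E$ is bounded for large $M$.
\end{remark}

\section{The resolvent near infinity}\label{sec:ext}

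\subsection{Proof of Theorem~\ref{thm:ext}}
By Cardoso and Vodev \cite[Theorem 1.1]{CV}, there is $x_*>0$ such that
\begin{equation}\label{CV}
\|\chi R_h\chi\|\leq C_\chi/h\qquad\text{for }\chi\in C_c^\infty(\{0<x<x_*\})\text{ and small }h .
\end{equation}
Their hypotheses are verified for asymptotically hyperbolic ends in \cite[Section 2.2]{WW}.

The same bound holds for $\chi R_T\chi$ when $h<h_0(T)$, with a constant independent of $T\geq1$. To see this, write $\psi(t)=\int k(s)e^{ist}ds$. Let $\vartheta\in C_c^\infty(-\frac12,\frac12)$ equal $1$ near $0$, and put $1/h_s=1/h+s/T$. On the spectral subspace $H\geq0$,
\[
R_T=\int k(s)\vartheta(hs)\frac{h_s}hR_{h_s}\,ds+O(h^\infty).
\]
On the subspace $H<0$, both $R_{h_s}$ and $R_T$ are $O(1)$ as $h\to0$, the latter by integration by parts. So \eqref{CV} gives the claim. Thus $D=\chi(R-R_T)\chi$ has $\|D\|\leq C_\chi/h$.

By \eqref{PRT}, $D=\chi R\Phi_T\chi$. Take $\chi_2=1$ on a set $\{x\geq x_1\}$, with $x_1<x_0$, whose interior contains $\supp\chi$. The left microsupport of $(1-\chi_2)\Phi_T\chi$ is outgoing, so $\chi R^\flat(1-\chi_2)\Phi_T\chi=O(h^\infty)$. By Proposition~\ref{prop:flat},
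\[
D=D_1+D_2,\qquad\rank D_1\leq(\nu+\varepsilon)h^{-n},\qquad\|D_2\|_{\HS}\leq C_\varepsilon h^{-1-n/2}T^{-1/2}.
\]
Projecting onto the range of $D_1$ and onto its orthogonal complement gives
\[
\|D\|_{\HS}\leq(\rank D_1)^{1/2}\|D\|+\|D_2\|_{\HS}.
\]
Let $h\to0$, then $T\to\infty$, then $\varepsilon\to0$. \qed

\subsection{A round tube}
Use coordinates $(\theta,s,\omega)$ on $S^1\times\RR^n$, where $(s,\omega)$ are polar coordinates. Fix a small $s_1>0$ depending only on $n$, and let $0<\eta<s_1/2$. Consider
\[
g_*=ds^2+a(s)^2d\theta^2+b(s)^2d\omega^2 .
\]
Here $(a,b)=(\cos s,\sin s)$ for $s\leq s_1+\eta$, and this holds up to $O(\eta)$ for $s\leq s_1+2\eta$. Further, $a',b'>0$ for $s\geq s_1+2\eta$, and $a=b=e^s$ for large $s$. When $n=1$ we have $\omega=\pm1$, and all terms involving $d\omega$ are omitted. The metric $g_*$ is asymptotically hyperbolic. The \emph{tube} $\{s\leq s_1\}$ is isometric to a neighbourhood of a great circle in the unit sphere $S^{n+1}$.

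A geodesic has conserved angular momenta $M_\theta$ and $M_\omega\geq0$, and satisfies
\[
\dot s^2+\Theta(s)=1,\qquad\Theta=M_\theta^2/a^2+M_\omega^2/b^2 .
\]
On the sphere, $\Theta$ is a convex function of $\sin^2s$. So a great circle stays in the tube exactly when
\begin{equation}\label{tube}
\Theta(s_1)\geq1,\qquad\Theta'(s_1)\geq0 .
\end{equation}
These conditions imply, on the sphere,
\begin{equation}\label{mom}
\begin{gathered}
M_\omega\leq|M_\theta|\tan^2s_1,\qquad|M_\theta|\geq\cos^2s_1,\\
\Theta(s)-1\geq M_\theta^2\,\frac{(\sin^2s-\sin^2s_1)^2}{\cos^2s}\quad\text{for }s\geq s_1 .
\end{gathered}
\end{equation}
Let $\cK_0$ be the set of unit covectors of these great circles, and put $\nu_0=(2\pi)^{-n-1}\sigma(\cK_0)>0$.

Any other closed geodesic of $g_*$ has its largest value of $s$ in $(s_1,s_1+2\eta]$, and so has $\Theta(s_1)=1+O(\eta)$. The measure of these geodesics tends to zero with $\eta$. Their lengths are at least $2\pi\min a$, outside the null set $M_\theta=0$. Hence
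\begin{equation}\label{nu0}
\nu(g_*)\to\nu_0\qquad\text{as }\eta\to0 .
\end{equation}

Let $\mathcal B$ be the Fr\'echet space of smooth real functions supported in $\{s_1\leq s\leq s_1+\eta\}$, and put $g_\varphi=e^{2\varphi}g_*$ for $\varphi\in\mathcal B$. The function $1/\tau$ is jointly upper semicontinuous in the metric and the covector. So $\nu(g_\varphi)$ is upper semicontinuous, by Fatou's lemma. We may therefore fix $\eta$, and an open neighbourhood $\cO$ of $0$ in $\mathcal B$, such that
\[
\nu(g_\varphi)<\tfrac54\nu_0\qquad\text{for }\varphi\in\cO .
\]
Call a geodesic \emph{radial} if it meets the tube and has $\Theta(s_1)\leq\frac14$ there. After shrinking $\eta$ and $\cO$, each radial geodesic crosses the tube once, in time at most $\pi$, and has $|\dot s|\geq\frac12$ outside it.

\subsection{Trapped modes}
Suppose that $\varphi\in\cO$ vanishes for $s\leq s_4$, where $s_1<s_4\leq s_1+\eta$. Such $\varphi$ are dense in $\cO$. We work with $g_\varphi$. Fix $s_1<s_2<s_3<s_4$, and a cutoff $\zeta(s)$ equal to $1$ for $s\leq s_3$ and supported in $s<s_4$. Let $h=h_k$ be defined by
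\[
h^{-2}+n^2/4=k(k+n),
\]
so that the spherical harmonics of degree $k$ on $S^{n+1}$ solve $Pu=0$.

Let $Y$ run over a real orthonormal basis of spherical harmonics on $S^{n-1}$, with $Y$ of degree $l$. The \emph{channel} $(j,Y)$ consists of the functions $y(s)\ee_{j,Y}$, where
\[
\ee_{j,Y}=(2\pi\cos s\,\sin^{n-1}s)^{-1/2}e^{ij\theta}Y(\omega).
\]
In the round region, $P$ acts on $y$ by
\[
-h^2\partial_s^2+\Theta(s)-1+O\big(h^2(\sin s\cos s)^{-2}\big),\qquad M_\theta=hj,\quad M_\omega^2=h^2l(l+n-2).
\]
The harmonics of degree $k$ have a basis $u_\alpha=y_\alpha\ee_\alpha$, with $\alpha=(m,Y)$ and $|m|\leq k$, containing at most one element from each channel. We keep those that satisfy \eqref{tube}. Their number is
\begin{equation}\label{r}
r=(\nu_0+o(1))h^{-n}.
\end{equation}
Indeed, the normalized traces over the harmonics of degree $k$ converge to normalized Liouville measure on $S^*S^{n+1}$, by rotation invariance. Their total number is asymptotic to $(2\pi)^{-n-1}\sigma(S^*S^{n+1})h^{-n}$, and the boundary of the region \eqref{tube} has measure zero.

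By \eqref{mom}, $h^2y_\alpha''/y_\alpha\geq c^2>0$ on $[s_2,\pi/2)$. Also $y_\alpha$ vanishes at $\pi/2$. By the maximum principle we can normalize $y_\alpha(s_2)=1$, and then
\begin{equation}\label{decay}
0<y_\alpha(s)\leq e^{-c(s-s_2)/h}\qquad\text{for }s\geq s_2 .
\end{equation}
Put $t=(s-s_2)/h$. As $h\to0$, any limit of $y_\alpha$ in this variable is a solution of $y''=O(s_1^2)y$, with constant coefficient, that is bounded for $t\geq0$. Hence
\begin{equation}\label{flat}
y_\alpha=1+O(s_1)+o(1)\qquad\text{for }|t|\leq1 .
\end{equation}

Define $J:\mathbb C^r\to C_c^\infty$ by $J\bc=\sum c_\alpha\zeta u_\alpha$. Let $\cU$ be its range and $W_0$ the orthogonal projection onto $\cU$. By \eqref{decay}, both $PJ$ and $J^tPJ$ are exponentially small in $1/h$, and $PW_0=O(h^\infty)$. The $u_\alpha$ are joint eigenfunctions of the angular momenta, so $W_0$ is microlocalized in $\cK_0\times\cK_0$.

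\begin{proof}[Proof of optimality in Theorem~\ref{thm:main}]
Take $\varphi=0$ and $h=h_k$. Suppose that $R-F$ is tempered and $\rank F<r$. Then some unit vector $u\in\cU$ has $FPu=0$. This gives $u=(R-F)Pu=O(h^\infty)$, a contradiction. So $\rank F\geq r$, and the claim follows from \eqref{r} and \eqref{nu0}.
\end{proof}

Return to a general $\varphi$ as above. Choose $\Omega$ so small that $\bO$ misses the radial geodesics, and misses all covectors over $\{s\leq s_4\}$ with $\Theta(s_1)\leq\frac14$ or $|M_\theta|\geq\frac32$. By Lemma~\ref{lem:trace}(1), we can fix $\delta$ so that $\|\Pi A\|_{\HS}^2\leq\frac54\nu_0h^{-n}$. Since $\Pi AW_0=W_0+O(h^\infty)$,
\[
\|\Pi A(1-W_0)\|_{\HS}^2\leq(\tfrac14\nu_0+o(1))h^{-n}.
\]
Let $W_1$ be the spectral projection of $(1-W_0)A\Pi A(1-W_0)$ for the interval $(\frac12,\infty)$. Then $W=W_0+W_1$ is admissible with $\kappa^2=\frac12$, and for large $k$
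\begin{equation}\label{dim}
r-\rank W_1\geq\tfrac13\nu_0h^{-n}.
\end{equation}

\subsection{Coupling the modes to infinity}
Fix a nonzero, nonnegative $\psi_1\in C_c^\infty(-1,1)$, and put
\[
\varphi_1=\psi_1(t)\cos\big((k+1)\theta+t\big),\qquad\gamma=e^{-1/\sqrt h}.
\]
Then $\gamma\varphi_1=O(h^\infty)$ in $\mathcal B$. Let $\tilde P,\tilde R,\tilde R_T$ belong to the metric $g_{\varphi+\gamma\varphi_1}$. With $\Xi=e^{(n-1)\gamma\varphi_1/2}$, we have $\tilde P=e^{-2\gamma\varphi_1}\Xi^{-1}(P+V)\Xi$, where
\[
V=-h^2\Xi^{-1}\Delta\Xi-(1+h^2n^2/4)(e^{2\gamma\varphi_1}-1)=\gamma V_1+\gamma^2V_2 .
\]
Both $V_1$ and $V_2$ are tempered, uniformly bounded, and supported in $|t|\leq1$. Moreover $V_1=\operatorname{Re}\big(e^{i(k+1)\theta}\beta(t)\big)$, with
\begin{equation}\label{beta}
\beta=-\Big(\frac{n-1}2(1-\partial_t^2)+2\Big)(\psi_1e^{it})+O(s_1^2)+o(1).
\end{equation}
By \eqref{mom}, the sum of two of the frequencies $m$ is never $\pm(k+1)$. So $J^tV_1J=0$, while $\|J^tV_2J\|\leq Ch$ by \eqref{flat}. Writing $(P+V)J=\gamma f$, we conclude that
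\begin{equation}\label{f}
f=f_0+O(h^\infty),\qquad f_0=V_1J,\qquad\|f^tJ\|\leq C\gamma h .
\end{equation}

Let $\chi=\chi(s)$ be compactly supported in $s>s_1+2\eta$ and equal to $1$ on an interval of length $3$. In the next two lemmas the constants $c,C,T_\chi$ may depend on $\chi$. They do not depend on $\varphi$ or on $s_2,s_3,s_4$, provided $k$ is large enough.

\begin{lemma}\label{lem:rad}
Let $\cG=\chi R_Wf_0$. Then $\|\cG\bc\|\geq c|\bc|$ and $\|f_0^tR_Wf_0\|\leq Ch$. The functions $\cG\bc$, $|\bc|=1$, are uniformly microlocalized on the outward radial geodesics.
\end{lemma}

\begin{proof}
The function $V_1u_\alpha$ is a sum of two terms $F\ee_{j,Y}$, where $j=m\pm(k+1)$ and $F$ is $\frac12\beta y_\alpha$ or $\frac12\bar\beta y_\alpha$. Different $\alpha$ give different channels. One of the two has $h|j|\geq\frac32$, and the other has $h|j|=O(s_1^2)$. In each we solve $Pv=F\ee_{j,Y}$ on $\{s<s_4\}$.

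In the first channel $P\geq1$ on the sphere. So there is a solution with $\|v\|\leq Ch^{1/2}$, and it is $O(h^\infty)$ away from $s=s_2$ by ellipticity.

In the second channel $\Theta=O(s_1^2)$ on $[s_1,s_4]$. Let $w$ be the real homogeneous solution regular at the axis, with $w^2+h^2w'^2=1$ at $s_2$. Let $w_+$ be an exact solution on $[s_1,s_4]$ with the outward WKB expansion and $w_+(s_2)=1$. Then $hw_+'(s_2)=i+O(s_1)$, so the Wronskian $\varpi=h(w'w_+-ww_+')$ has modulus $1+O(s_1)$. The radial part of $v$ is
\[
\frac1{h\varpi}\int w\big(\min(s,s')\big)\,w_+\big(\max(s,s')\big)F(s')\,ds' .
\]
It is $O(1)$ for $|t|\leq1$. For $t>1$ it equals $d_\alpha w_+$, where $d_\alpha=\varpi^{-1}\int wF\,dt$.

Up to $O(s_1)+o(1)$ we have $w=\cos(t-t_0)$ on $|t|\leq1$, for some $t_0$. By \eqref{flat} and \eqref{beta}, up to errors of the same size,
\[
|d_\alpha|=\frac{n+1}2\Big|\int\psi_1e^{it}\cos(t-t_0)\,dt\Big|\geq\frac{n+1}2\int\psi_1\cos^2(t-t_0)\,dt .
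\]
So $|d_\alpha|\geq c$ if $s_1$ was chosen small.

In both channels,
\[
R_W(F\ee_{j,Y})=\zeta v-R_W[P,\zeta]v+ihR_WW\zeta v .
\]
The angular momenta of $v$ do not occur in $\bO$, so $W\zeta v=O(h^\infty)\|\zeta v\|$. As $R_W$ is tempered, the identity shows that $\|\zeta v\|$ is polynomially bounded and that the last term is $O(h^\infty)$. By Proposition~\ref{prop:W}(2), the middle term is microlocalized on outward radial geodesics in $\{s\geq s_3\}$. This proves the last assertion of the lemma.

It also shows that $R_W(F\ee_{j,Y})=v+O(h^\infty)$ locally in $\{s<s_3\}$. So $f_0^*R_Wf_0$ is diagonal up to $O(h^\infty)$, with entries $O(h)$. The matrix $f_0^tR_Wf_0$ differs from it by the permutation $m\mapsto-m$, and so has the same norm.

Finally let $z=R_Wf_0\bc$. Its flux $\operatorname{Im}\int\bar z\,h\partial_{\mathbf n}z$ through a level set of $s$ between $s_2$ and $s_3$ is at least $c\sum|d_\alpha c_\alpha|^2$. Beyond that level $Pz=ihWz=O(h^\infty)|\bc|$, so the flux is conserved up to $O(h^\infty)|\bc|^2$. Averaging over levels inside $\{\chi=1\}$ and using the interior elliptic estimate bounds it by $C\|\chi z\|^2$.
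\end{proof}

\begin{lemma}\label{lem:dev}
For $T\geq T_\chi$ and large $k$, locally uniformly in $T$,
\[
\|\chi(\tilde R-\tilde R_T)\chi\|_{\HS}\geq ch^{-1-n/2}.
\]
\end{lemma}

\begin{proof}
Let $\phi$ be a unit vector in the complex conjugate of the range of $\cG$, and put $\Psi=(P+V)^{-1}\chi\phi$. Then $\chi\Psi=\chi\tilde R\chi\phi$, and $\|\cG^t\phi\|\geq c$ by Lemma~\ref{lem:rad}. We impose the condition $W_1\Psi=0$. By \eqref{dim}, this leaves a space of $\phi$ of dimension at least $\frac13\nu_0h^{-n}$.

Now $W\Psi=\gamma^{-1}J\bc$ for some $\bc$. The function $\Psi_1=\Psi-\gamma^{-1}J\bc$ satisfies $W\Psi_1=0$ and $(P+V)\Psi_1=\chi\phi-f\bc$. Hence
\[
\Psi_1=R_W(\chi\phi-f\bc-V\Psi_1).
\]
By interior elliptic regularity, $V\Psi_1=O(h^\infty)(\|\Psi_1\|_0+1+|\bc|)$ in every $C^k$ norm. Since $R_W$ is tempered, this term can be absorbed, and
\begin{equation}\label{Psi1}
\Psi_1=R_W(\chi\phi-f_0\bc)+O(h^\infty)(1+|\bc|).
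\end{equation}

The supports of $J\bc$ and $\chi$ are disjoint, so $\gamma f^t\Psi=J^t(P+V)\Psi=0$. Substituting \eqref{Psi1} gives
\[
\cG^t\phi=f_0^tR_Wf_0\bc-\gamma^{-1}f^tJ\bc+O(h^\infty)(1+|\bc|).
\]
By \eqref{f} and Lemma~\ref{lem:rad}, the first two terms on the right are at most $Ch|\bc|$. So $|\bc|\geq c/h$. Using \eqref{Psi1} again,
\begin{equation}\label{big}
\|\chi(\tilde R-R_W)\chi\phi\|\geq\|\cG\bc\|-O(h^\infty)|\bc|\geq c/h .
\end{equation}

It remains to replace $R_W$ by $\tilde R_T$. The function $\phi$ is microlocalized on inward radial geodesics. These avoid $\bO$, and after a uniform time $T_\chi$ they are moving outward beyond $\supp\chi$. For $T\geq T_\chi$,
\[
(P-ihW)R_T\chi\phi=\chi\phi-\Phi_T\chi\phi+O(h^\infty),\qquad\chi R_W\Phi_T\chi\phi=O(h^\infty).
\]
So $\chi R_W\chi\phi=\chi R_T\chi\phi+O(h^\infty)$. The two metrics differ by $O(h^\infty)$, so Duhamel's formula gives $R_T\chi\phi=\tilde R_T\chi\phi+O(h^\infty)$. Thus \eqref{big} holds with $\tilde R_T$ in place of $R_W$. Summing over an orthonormal basis of the permitted $\phi$ proves the lemma.
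\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}
Take cutoffs $\chi^{(i)}$ as above whose supports tend to infinity, and let $c_i,T_i$ be the constants of Lemma~\ref{lem:dev}. Let $\cO_{i,j}$ be the set of $\varphi\in\cO$ for which there is $k\geq j$ such that, for the metric $g_\varphi$ and $h=h_k$,
\[
h^{1+n/2}\|\chi^{(i)}(R-R_T)\chi^{(i)}\|_{\HS}>c_i/2\qquad\text{for all }T\in[T_i,T_i+j].
\]
For fixed $h$, changing $\varphi$ amounts to a compactly supported potential perturbation of $P$. So the operator here depends continuously on $(\varphi,T)$ in the weak topology. The Hilbert--Schmidt norm is weakly lower semicontinuous, and therefore $\cO_{i,j}$ is open.

By Lemma~\ref{lem:dev}, $\cO_{i,j}$ contains $\varphi+\gamma\varphi_1$ for all large $k$ whenever $\varphi\in\cO$ vanishes near the tube. So it is dense. By Baire's theorem some $\varphi$ lies in every $\cO_{i,j}$, and $g_\varphi$ is the required metric. \qed

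\appendix
\section{Hilbert--Schmidt norms of wave operators}

We use the standard microlocal trace formula; see \cite{DG,SV}. Let $B\in\Psi^c$ have principal symbol $b$, and let $\beta\in C_c^\infty(0,\infty)$ be supported in an interval of length $\ell$. If no closed geodesic of length at most $\ell$ meets $\WF(B)$, then
\begin{equation}\label{TF}
\lim_{h\to0}h^n\|\Phi[\beta]B\|_{\HS}^2=\frac1{(2\pi)^n}\int|\beta|^2dt\int_{S^*X^\circ}|b|^2d\sigma .
\end{equation}
Indeed, the squared norm is an integral of $e^{it/h}\operatorname{tr}(B^*e^{-it\sqrt H}B)$ over $|t|\leq\ell$. Nonzero times contribute $O(h^\infty)$, since the flow has no fixed points there, and stationary phase at $t=0$ gives \eqref{TF}. Finite propagation speed reduces the calculation to a closed manifold. By taking adjoints, the same formula holds for $B\Phi[\beta]$.

\begin{lemma}\label{lem:trace}
Let $B\in\Psi^c$. In (2) and (3), $T\geq1$, $h<h_0(T)$, and $C$ is independent of $T$.
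\begin{enumerate}
\item If $|b|\leq1$, then $\lim_{\delta\to0}\limsup_{h\to0}h^n\|\Pi_\delta B\|_{\HS}^2\leq\nu$.
\item If $\WF(B)\cap\cK=\emptyset$, then $\|B\Phi_T\|_{\HS}\leq Ch^{-n/2}T^{-1/2}$.
\item $\|BP\Phi_T\|_{\HS}\leq Ch^{1-n/2}T^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $1/\tau$ is bounded and upper semicontinuous. So, given $\varepsilon>0$, there is a continuous $\vartheta>1/\tau$ with $\int|b|^2\vartheta\,d\sigma\leq(2\pi)^n\nu+\varepsilon$. Take a finite microlocal partition $\sum B_jB_j^*=1$ near $\WF(B)$. If it is fine enough, there are numbers $\ell_j$ with
\[
1/\tau<1/\ell_j\leq\vartheta+\varepsilon\qquad\text{on }\WF(B_j)\cap S^*X^\circ .
\]
Choose $\beta_j\in C_c^\infty(0,\ell_j)$ with $\int\beta_j=1$ and $\int|\beta_j|^2\leq1/\ell_j+\varepsilon$. On the range of $\Pi_\delta$ we have $\Phi[\beta_j]=1+O(\delta)+O(h^\infty)$. Hence
\[
\|\Pi_\delta B\|^2_{\HS}\leq(1+O(\delta)+o(1))\sum_j\|\Phi[\beta_j]BB_j\|_{\HS}^2+O(h^\infty).
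\]
Apply \eqref{TF}, and let $\delta\to0$ and then $\varepsilon\to0$.

(2) No closed geodesic meets $\WF(B)$, so \eqref{TF} applies with any $\ell$. It remains to note that $\int|\psi_T'|^2dt=C/T$.

(3) By \eqref{PRT}, $P\Phi_T=h\Phi[\beta]$, where $\beta=2i\psi_T''+O(h)$ is $O(T^{-2})$ and is supported in $[T,2T]$. Split $\beta$ into $O(T)$ pieces, each supported in an interval shorter than every closed geodesic. Apply \eqref{TF} to each piece and use the triangle inequality.
\end{proof}

\end{document}
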